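\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\allowdisplaybreaks
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Global solutions and formation of vacuum in a free boundary problem for compressible Navier-Stokes equations with degenerate viscosity coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global strong solutions with large spherically symmetric data are obtained for an isentropic gas in $\mathbb R^n$, $n\ge2$, which surrounds a solid core and whose density vanishes continuously at a free boundary. The pressure is $\rho^\gamma$, $\gamma>1$. The viscosity coefficients $\mu=c_1\rho^\theta$, $\lambda=c_2\rho^\theta$ satisfy $c_1>0$ and $2c_1+nc_2>0$, and no Bresch-Desjardins relation is assumed. The solution is unique. It is global for $0<\theta\le1$ if the initial density is locally Lipschitz, and for $0<\theta\le\frac12$ if it is locally $H^1$. Both thresholds are sharp: for each larger $\theta<\gamma$, there are data in the corresponding class for which vacuum forms at the core in finite time.
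\end{abstract}

\section{Introduction}\label{sec1}
The motion of a viscous isentropic gas in $\mathbb R^n$ $(n\ge2)$ is governed by
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t\rho+\nabla\cdot(\rho\vec u)=0,\\
\partial_t(\rho\vec u)+\nabla\cdot(\rho\vec u\otimes\vec u)+\nabla\rho^\gamma
=\mathrm{div}\big(\mu(\nabla\vec u+\nabla\vec u^{\top})\big)+\nabla(\lambda\,\mathrm{div}\,\vec u)+\rho\vec f.
\end{array}\right.
\end{equation}
We take $\mu=c_1\rho^\theta$ and $\lambda=c_2\rho^\theta$. The flow is spherically symmetric: with $r=|\mathrm x|$, we have $\rho=\rho(r,t)$, $\vec u=u(r,t)\mathrm x/r$ and $\vec f=f(r,t)\mathrm x/r$. The gas fills the shell $a\le r\le b(t)$, where $a>0$. Its velocity vanishes at $r=a$, and its density vanishes at the outer boundary, which moves with the gas.

Normalize the mass so that the Lagrangian coordinate $x=\int_a^ry^{n-1}\rho\,dy$ runs over $[0,1]$, and put $m=n-1$, $\nu=2c_1+c_2$. The problem becomes
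\begin{equation}\label{Lag}
\left\{\begin{array}{l}
\rho_t=-\rho^2(r^mu)_x,\\
u_t=r^m\big(\nu\rho^{1+\theta}(r^mu)_x-\rho^\gamma\big)_x-2c_1mr^{m-1}u(\rho^\theta)_x+f(r,t),\\
r^n=a^n+n\int_0^x\rho^{-1}(y,t)\,dy,
\end{array}\right.
\end{equation}
\begin{equation}\label{IBC}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u(0,t)=0,\qquad \rho(1,t)=0.
\end{equation}
Chen-Zhang \cite{CZ} constructed a local weak solution of (\ref{Lag})--(\ref{IBC}) for $0<\theta<\gamma$. Their initial density is locally $H^1$ and comparable to $(1-x)^\alpha$, with
\begin{equation}\label{CZrange}
\frac1{2\gamma}<\alpha<\min\Big\{\frac3{4\theta},\frac1{1+\theta}\Big\},\qquad\alpha(\theta-1)<\frac12 .
\end{equation}
They proved uniqueness when $\alpha\theta\le\frac12$. In this paper we determine the values of $\theta$ for which all such solutions are global. We do the same for locally Lipschitz densities, and we enlarge the range (\ref{CZrange}).

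Density-dependent viscosity was introduced into the vacuum problem by Liu-Xin-Yang \cite{LXY}. In one dimension, Yang-Zhu \cite{YZ} obtained global solutions for small $\theta$ with a density vanishing continuously. Away from vacuum, Mellet-Vasseur \cite{MV} treated $\theta<\frac12$, Haspot \cite{H} treated $\frac12<\theta\le1$, and Burtea-Haspot \cite{BH} reached larger exponents on the line. For spherically symmetric flows with a core, Wei-Zhang-Fang \cite{WZF} obtained global solutions near a stationary state. Chen-Fang-Zhang \cite{CFZ} obtained global weak solutions with $\theta<1$ under further hypotheses and, to our knowledge, for a density that jumps to the vacuum. Hu-Xin-Yuan \cite{HXY} studied small perturbations of expanding flows with $\theta=\gamma$.

The recent theory of large regular solutions in several dimensions uses the Bresch-Desjardins (BD) relation \cite{BD}, which here reads $c_2=2(\theta-1)c_1$. Under this relation, and without a free boundary, Chen-Zhang-Zhu \cite{CZZ2}, Lei \cite{Lei} and Zhang \cite{XZ} cover ranges of $\theta$ within $(\frac12,1)$. Two further papers are closest to ours.

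Chen-Zhang-Zhu \cite{CZZ}, following the one-dimensional work of Xin-Zhang-Zhu \cite{XZZ}, solved the vacuum free boundary problem globally for $\theta=1$, $c_2=0$ and $n=2,3$. They assume $\gamma>\frac43$, with $\gamma<3$ if $n=3$, and in our notation $\frac1\gamma\le\alpha<\frac34$. See Wang-Zhang-Zhu \cite{WZZ} for self-gravitating flows. The solutions in \cite{CZZ} are classical and include the center of symmetry, so that result is not contained in ours. With a core, we allow all $0<\theta\le1$, $0<\alpha<1$, $\gamma>1$, $n\ge2$, and all $c_1,c_2$ with positive shear and bulk viscosity.

Huang-Li \cite{HL} considered a fixed ball in $\mathbb R^3$ under the BD relation, with $1<\theta<11.7$ and $2\theta-1\le\gamma<3\theta-1$. They proved global existence under a sign condition at the wall, and constructed solutions of the opposite sign that form vacuum there. Our examples of breakdown rest on the same mechanism as theirs. They hold for general viscosities and pressures, and for $H^1$ densities they reach every $\theta>\frac12$.

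There are two main difficulties. First, for general $c_1,c_2$ the multiplier $|u|^{l-2}u$ yields a positive dissipation only when $l$ is near $2$, and the equation for the effective velocity contains a term quadratic in $u$. We therefore estimate $u_+$ and $u_-$ separately. One of them obeys $L^l$ estimates for all $l$. For the other, the convective term is a damping, and it gives a weak $L^l$ bound with $l$ close to $1/(1-\theta)$. Second, the density has to keep its profile at $x=1$, where we assume no bound on its derivative. For this we use an integral identity that contains no derivative of $\rho$.

To state the results, set
\begin{equation}\label{const}
k=\frac{mc_2}{\nu},\qquad k_*=(m-k)(1+k),\qquad\beta=\theta(m-k),\qquad g_r:=\rho r^mg_x .
\end{equation}
The conditions $c_1>0$, $2c_1+nc_2>0$ give $\nu>0$ and $-1<k<m$. Hence $k_*>0$ and $0<\beta<n\theta$. Let $\omega=1-x$, and let $X$ be the space of $\psi\in H^1_{loc}([0,1))$ with $\psi(0)=0$ and
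$$\|\psi\|_X^2=\int_0^1\big(\omega^{\alpha(\theta+1)}\psi_x^2+\omega^{\alpha(\theta-1)}\psi^2\big)dx<\infty .$$
The weak form of $(\ref{Lag})_2$, as in \cite{CZ}, can be arranged as
\begin{equation}\label{weak}
\int_0^1u_t\psi\,dx+\cL(\rho,u;\psi)=\int_0^1f\psi\,dx\qquad\text{for all }\psi\in X,
\end{equation}
where
$$\cL(\rho,u;\psi)=\int_0^1\Big\{\nu\rho^{\theta-1}\Big[\Big(u_r+\frac{ku}r\Big)\Big(\psi_r+\frac{k\psi}r\Big)+\frac{k_*u\psi}{r^2}\Big]-\rho^{\gamma-1}\Big(\psi_r+\frac{m\psi}r\Big)\Big\}dx .$$

Our assumptions are the following.

(A1) $c_1>0$, $2c_1+nc_2>0$, $\gamma>1$, $0<\theta<\gamma$, $0<\alpha<1$ and $\alpha\theta<1$. The force $f$ is $C^1$, and is bounded on $[a,\infty)\times[0,T]$ for each $T$.

(A2) $A\omega^\alpha\le\rho_0\le B\omega^\alpha$ for some $A,B>0$, and $\rho_0\in W^{1,q}(0,x_1)$ for each $x_1<1$. Here $q=2$ or $q=\infty$.

(A3) $u_0\in X\cap L^\infty$, and the initial acceleration belongs to $L^p$, where $p=\max\{2,\frac1{1-\alpha\theta}\}$. That is, (\ref{weak}) holds at $t=0$ with some $v_0\in L^p(0,1)$ in place of $u_t$.

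We call $(\rho,u,r)$ a \emph{weak solution} on $[0,T]$ if $\rho/\omega^\alpha$ lies between two positive constants,
$$u\in L^\infty(0,T;X),\qquad u_t\in L^\infty(0,T;L^2),\qquad u|_{t=0}=u_0,\qquad r=r_0+\int_0^tu\,ds,$$
and $(\ref{Lag})_3$ and (\ref{weak}) hold, the latter for almost every $t$. Here $r_0$ is given by $(\ref{Lag})_3$ with $\rho=\rho_0$. Equation $(\ref{Lag})_1$ then follows. The solution is \emph{strong} if, in addition, for each $x_1<1$,
$$u,\ \rho u_x\in L^\infty((0,1)\times(0,T)),\quad u_t\in L^\infty(0,T;L^p)\cap L^2(0,T;X),\quad\rho\in L^\infty(0,T;W^{1,q}(0,x_1)).$$

\begin{thm}[Existence]\label{thmE}
Assume (A1)--(A3).

(i) Problem (\ref{Lag})--(\ref{IBC}) has a strong solution on a maximal interval $[0,T_*)$, $T_*>0$. If $T_*<\infty$, then $\rho/(1-x)^\alpha$ does not stay between two positive constants on $[0,1)\times[0,T_*)$.

(ii) If $q=\infty$ and $\theta\le1$, or if $q=2$ and $\theta\le\frac12$, then $T_*=\infty$. In particular, for every $T>0$ there is $C(T)$ such that
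$$C(T)^{-1}(1-x)^\alpha\le\rho\le C(T)(1-x)^\alpha,\qquad|u|+|\rho u_x|\le C(T)\qquad(0\le t\le T).$$
\end{thm}

\begin{thm}[Continuous Dependence]\label{thmC}
Assume (A1). Let $(\rho_i,u_i,r_i)$, $i=1,2$, be weak solutions on $[0,T]$, one of which is strong. Then
$$D(t)=\int_0^1\Big((u_1-u_2)^2+\omega^{\alpha(\theta-3)}(\rho_1-\rho_2)^2+\omega^{\alpha(\theta-1)}(r_1-r_2)^2\Big)dx$$
satisfies $D(t)\le CD(0)$ on $[0,T]$, with $C$ depending on $T$ and on the bounds of the two solutions. In particular, the solution in Theorem \ref{thmE} is unique among weak solutions.
\end{thm}

\begin{thm}[Formation of Vacuum]\label{thmB}
Assume (A1). Let $q=\infty$ and $\theta>1$, or let $q=2$ and $\theta>\frac12$. For every $T_0>0$ there are data satisfying (A2)--(A3) for which
$$T_*\le T_0\qquad\text{and}\qquad\liminf_{t\uparrow T_*}\rho(0,t)=0 .$$
If $\theta>1$, the data can be chosen in $C^\infty([0,1))$.
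\end{thm}

\begin{rem}
Thus all solutions are global if and only if $\theta\le1-1/q$. For $\theta\le1$ the only condition on the profile is $0<\alpha<1$, and $\alpha<1$ just says that the gas occupies a bounded region. The physical vacuum $\alpha=1/\gamma$ is admitted for every $\gamma>1$. Section \ref{sec3} shows that each $\rho_0$ as in (A2) and each $v_0\in L^p$, of any size, determine one $u_0$ satisfying (A3).
\end{rem}

\begin{rem}
If $\theta\le1$, then (\ref{CZrange}) gives $p=2$. The data of \cite{CZ} then satisfy (A2)--(A3) with $q=2$, provided they are compatible with the boundary conditions (zero velocity at $x=0$ and zero stress at $x=1$). So those solutions are global when $\theta\le\frac12$. When $\theta>\frac12$ and (\ref{CZrange}) holds, the data built for Theorem \ref{thmB} satisfy the hypotheses of \cite{CZ}.
\end{rem}

Section \ref{sec2} contains the \textit{a priori} estimates. Theorems \ref{thmE}, \ref{thmC} and \ref{thmB} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. Three technical lemmas are proved in the Appendix.

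\section{Some \textit{a priori} estimates}\label{sec2}
We shall approximate by solutions with positive density. In this section we therefore take
$$\omega=1+\ve-x,\qquad0\le\ve\le1,$$
in (A2), (A3) and the definitions above. A strong solution is called \emph{classical} if $\ve>0$, $\rho_0$ is smooth, and $u$ belongs to the parabolic H\"older space $C^{5/2,5/4}$. Solutions are considered on $[0,T']$ with $T'\le T$. The positive constants $c,C$ depend on $T$ and on the bounds in (A1)--(A3), but not on $\ve$ or $T'$. Integrals without limits are taken over $0<x<1$.

We have $\cL(\rho,u;\psi)=\int(\cA\psi_x+\cC\psi)dx$, where
\begin{equation}\label{AC}
\begin{aligned}
\cA&=\nu r^{2m}\rho^{1+\theta}u_x+\nu kr^{m-1}\rho^\theta u-r^m\rho^\gamma,\\
\cC&=\nu kr^{m-1}\rho^\theta u_x+\nu(k^2+k_*)r^{-2}\rho^{\theta-1}u-mr^{-1}\rho^{\gamma-1}.
\end{aligned}
\end{equation}
Let $\sigma=r^{-m}\cA=\nu\rho^\theta(u_r+ku/r)-\rho^\gamma$ be the radial stress. For a strong solution, (\ref{weak}) says that $\sigma(\cdot,t)\in W^{1,1}(0,1)$ and
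\begin{equation}\label{strong}
u_t=\cA_x-\cC+f=r^m\sigma_x+\nu(m-k)\frac{\rho^{\theta-1}}r\Big(u_r-\frac ur\Big)+f,\qquad\sigma(1,t)=0 .
\end{equation}
For $\psi\in X$ we have $\psi(x)^2\le\int\omega^{\alpha(1+\theta)}\psi_x^2dx\int_0^x\omega^{-\alpha(1+\theta)}dy$. Since $\alpha<1$ and $\alpha\theta<1$, this gives
\begin{equation}\label{poinc}
\int\big(1+\omega^{\alpha(\theta-1)}\big)\psi^2dx\le C\int\omega^{\alpha(1+\theta)}\psi_x^2dx .
\end{equation}

\begin{prop}\label{energy}
A strong solution satisfies $\int(u^2+r^2+\rho^{\gamma-1})dx\le C$.
\end{prop}
\begin{proof}
Take $\psi=u$ in (\ref{weak}). Since $\rho_t=-\rho(u_r+mu/r)$ and $k_*>0$,
$$\frac d{dt}\int\Big(\frac{u^2}2+\frac{\rho^{\gamma-1}}{\gamma-1}\Big)dx\le\int fu\,dx .$$
Now use Gronwall's inequality and $r_t=u$.
\end{proof}

Define
\begin{align*}
S&=\frac\nu\theta r^\beta\rho^\theta,& F&=\nu(m-k)\int_x^1r^{\beta-n}\rho^{\theta-1}dy,& G&=\int_0^tr^\beta\rho^\gamma ds,\\
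J&=\int_x^1r^{\beta-m}u\,dy,& E&=\int_0^t\!\!\int_x^1r^{\beta-n}u^2dyds,& H&=\int_0^t\!\!\int_x^1\big(\beta r^{\beta-n}\rho^{\gamma-1}+r^{\beta-m}f\big)dyds,
\end{align*}
and
$$Q=S+F+G,\qquad w=u+\frac\nu\theta r^m(\rho^\theta)_x,\qquad W=r^{\beta-m}w,\qquad\Pi=\frac\gamma\nu\rho^{\gamma-\theta}.$$
A subscript $0$ denotes the value at $t=0$. The weight $r^\beta$ and equation (\ref{W}) below come from \cite[Lemma 2.1]{CZ}. The BD relation is the case $\beta=m$.

\begin{lem}\label{ident}
A strong solution satisfies
\begin{gather}
r^kr_x=(\theta S/\nu)^{-1/\theta},\qquad F=\beta\int_x^1S\,\frac{r_y}r\,dy,\qquad(S+G)_t=-r^\beta\sigma,\label{rx}\\
Q=Q_0+J-J_0+(m-\beta)E-H,\label{Q}\\
W_t+\Pi W=(\beta-m)r^{\beta-n}u^2+r^{\beta-m}(\Pi u+f).\label{W}
\end{gather}
\end{lem}
\begin{proof}
The formulas (\ref{rx}) follow from $r_x=r^{-m}\rho^{-1}$, $\beta=\theta(m-k)$ and the mass equation. The mass equation also gives
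$$(r^{\beta-n}\rho^{\theta-1})_t=r^{\beta-n}\rho^{\theta-1}\big((1-\theta)u_r-(1+\theta k)u/r\big).$$
Combining this with (\ref{strong}), we find
$$(r^\beta\sigma)_x=\big(r^{\beta-m}u-\nu(m-k)r^{\beta-n}\rho^{\theta-1}\big)_t+(m-\beta)r^{\beta-n}u^2-\beta r^{\beta-n}\rho^{\gamma-1}-r^{\beta-m}f .$$
Integration over $(x,1)\times(0,t)$ yields (\ref{Q}). To get (\ref{W}), differentiate (\ref{Q}) in $x$ and $t$, using $(S+F-J)_x=W$ and $r^\beta(\rho^\gamma)_x=\Pi(W-r^{\beta-m}u)$.
\end{proof}

The central estimate of the paper is the following.

\begin{prop}\label{key}
Let $\theta\le1-1/q$. There is $\ve_0>0$, depending on the same quantities as $C$, such that every classical solution with $\ve\le\ve_0$ satisfies
$$c\,\omega^\alpha\le\rho\le C\omega^\alpha\qquad\text{on }[0,1]\times[0,T'].$$
\end{prop}

In Lemmas \ref{upper}--\ref{interior}, the solution is classical and $\theta\le1$. We fix $\vartheta\in(\alpha\theta,\theta)$ and put
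$$R=\max_{[0,1]\times[0,T']}r .$$
The letter $K$ denotes any quantity of the form $CR^N$, where $N\ge0$ depends only on $\vartheta$ and the parameters in (A1).

\begin{lem}\label{upper}
We have $\rho\le C$, and $\int|u|^{2+\iota}dx\le C$ for some $\iota>0$.
\end{lem}
\begin{proof}
Since $\beta<n$ and $r\ge a$, we have $r^{\beta-n}\le C$ and $r^{\beta-m}\le Cr$. By Proposition \ref{energy}, the right side of (\ref{Q}) is bounded. As $F,G\ge0$, we get $S\le C$, so $\rho\le C$.

Next take $\psi=|u|^\iota u$ in (\ref{weak}). For small $\iota$, the quadratic form $(\xi+k\zeta)((1+\iota)\xi+k\zeta)+k_*\zeta^2$ is positive definite. We absorb the pressure term by Young's inequality and use $\rho^{2\gamma-\theta-1}\le C$. This leaves $\frac d{dt}\int|u|^{2+\iota}dx\le C\int(|u|^\iota+|u|^{1+\iota})dx$, and the bound follows.
\end{proof}

\begin{lem}\label{good}
Let $\varsigma\in\{1,-1\}$ satisfy $\varsigma k\le0$. For every $l\ge2$,
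$$\int r^{k(l-2)}(\varsigma u)_+^l\,dx\le C_lR^{k_+(l-2)}.$$
\end{lem}
\begin{proof}
Let $z=r^k(\varsigma u)_+$ and $\psi=\varsigma r^{-k}z^{l-1}$. Where $z>0$ we have $ku\le0$, so
$$u_t\psi=\frac1l(r^{-2k}z^l)_t-\Big(1-\frac2l\Big)\frac{ku}r\,r^{-2k}z^l\ge\frac1l(r^{-2k}z^l)_t .$$
The viscous integrand in (\ref{weak}) equals $\nu\rho^{\theta-1}r^{-2k}z^{l-2}\big((l-1)z_r^2+k_*z^2/r^2\big)$. The pressure integrand is bounded by $C_l\rho^{\gamma-1}r^{-k}z^{l-2}(|z_r|+z/r)$. Young's inequality and $\rho\le C$ give
$$\frac d{dt}\int r^{-2k}z^ldx\le C_l\int(z^{l-2}+r^{-k}z^{l-1})dx\le C_l\int r^{-2k}z^ldx+C_l\int r^{k(l-2)}dx .$$
Gronwall's inequality completes the proof.
\end{proof}

The next lemma controls the distance travelled by the particles.

\begin{lem}\label{path}
Let $\ell(x)=r_0(x)+\int_0^{T'}|u(x,t)|dt$. If $\ve$ is small, then $\|\ell\|_{L^l}\le C_l$ for all $l<\infty$.
\end{lem}
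\begin{proof}
\emph{Case $k\le0$.} By Lemma \ref{good}, $z=r^ku_+$ is bounded in $L^\infty(0,T';L^l)$ for every $l$. Since $(r^{1+k})_t\le(1+k)z$ and $1+k>0$, the function $\sup_tr$ is bounded in every $L^l$. The same then holds for $\int_0^{T'}u_+dt$. Finally, $\ell\le2r_0+2\int_0^{T'}u_+dt$.

\emph{Case $k>0$.} Here $\beta<m$. It suffices to prove $R\le C$, because $\ell\le R+2\int_0^{T'}u_-dt$ and Lemma \ref{good} applies to $u_-$. Fix a time $t$ with $r(1,t)=R$. For small $\eta,\delta$, and $\ve\le\delta$, consider the interval
$$I=\{x\in[1-\delta,1]:\ \ln(R/r(x,t))\le\eta\}.$$
On $I$, $r(\cdot,t)$ is comparable to $R$. Lemma \ref{good} and H\"older's inequality therefore give
$$\int_x^1r^{\beta-m}u_-(y,t)\,dy\le C(1-x)^\vartheta\qquad(x\in I).$$
Also $Q_0$ is comparable to $\omega^{\alpha\theta}$, and $|J_0|+|H|\le C(1-x)$. For small $\delta$, (\ref{Q}) now shows that, at time $t$,
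\begin{equation}\label{Qlow}
Q(x)\ge c\big(\omega(x)^{\alpha\theta}+E(x)\big),\qquad Q(y)\le CQ(x)\qquad(x\in I,\ x\le y\le1).
\end{equation}
For the second inequality we used $J(y)\le J(x)+C(1-x)^\vartheta$ and $E(y)\le E(x)$. By (\ref{rx}), $F\le C\eta Q$ on $I$. We fix $\eta$ so that $F\le Q/4$ there.

We turn to $G$. By (\ref{Q}) and Lemma \ref{upper}, the supremum of $Q$ over $[1-\delta,1]\times[0,T']$ is at most $C\delta^c$. Since $G_t\le CS^{\gamma/\theta}$ and $\gamma>\theta$, we get $G\le C\delta^c\int_0^tQ\,ds$. Put $j=\beta-m+1$. Along each particle path,
$$\int_0^tr^{\beta-m}u\,ds=\int_{r_0}^r\xi^{j-1}d\xi\le C+C\int_0^tr^{\beta-n}u^2ds .$$
This is clear if $j<0$. If $j>0$ or $j=0$, apply the Cauchy-Schwarz inequality to $(r^{j/2})_t$ or to $(\ln r)_t$, respectively. Hence $\int_0^tJ\,ds\le C(1-x+E)$, and so $\int_0^tQ\,ds\le C(\omega^{\alpha\theta}+E)$. By (\ref{Qlow}), $G\le Q/4$ on $I$ when $\delta$ is small.

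Thus $S\ge Q/2\ge c\,\omega^{\alpha\theta}$ on $I$. By (\ref{rx}), $r_x/r\le C\omega^{-\alpha}$ there, so $\ln(R/r)\le C\delta^{1-\alpha}$. Fix $\delta$ so that this is less than $\eta$. Then $I=[1-\delta,1]$, and $\delta R^2\le C\int r^2dx\le C$.
\end{proof}

\begin{lem}\label{bad}
For every interval $I\subset[0,1]$ and every $t\le T'$, we have $\int_I|u|dx\le K|I|^\vartheta$.
\end{lem}
\begin{proof}
Lemma \ref{good} gives this for $(\varsigma u)_+$ when $\varsigma k\le0$. It remains to treat the positive part of $z=(\mathrm{sgn}\,k)u$ when $k\ne0$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,1]$ and $\Phi'=1$ on $[2,\infty)$. For $L\ge L_0:=1+\|u_0\|_{L^\infty}$, put
$$Y(t)=\int r^{-k}\Phi(z/L)dx,\qquad\psi=\frac{\mathrm{sgn}\,k}L\,r^{-k}\Phi'(z/L),\qquad\varphi(L)=\sup_{t\le T'}|\{z(\cdot,t)>L\}| .$$
Then $Y(0)=0$. Since $ku\ge|k|L$ wherever $\Phi(z/L)\ne0$,
$$Y'+\frac{|k|L}RY\le\int u_t\psi\,dx .$$
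In (\ref{weak}) we have $u\psi\ge0$ and
$$\Big(u_r+\frac{ku}r\Big)\Big(\psi_r+\frac{k\psi}r\Big)=L^{-2}r^{-k}\Phi''(z/L)\,z_r\Big(z_r+\frac{kz}r\Big).$$
The factor $\Phi''(z/L)$ vanishes unless $L<z<2L$. Absorbing the terms linear in $z_r$, and using $\rho^{\gamma-1}+|f|\le C\le C\rho^{\theta-1}$, we obtain
$$\int u_t\psi\,dx\le K\int_{\{z>L\}}\rho^{\theta-1}dx .$$

Let $l=1/(1-\vartheta)$. For any $h>0$,
$$\rho^{\theta-1}\le C\rho^{\vartheta-1}\le C(h+h^{1-l}\rho^{-1}),\qquad\int\rho^{-1}dx\le R^n/n .$$
Taking $h=\eta L$, we find $Y\le KL^{-1}\big(\eta L\varphi(L)+(\eta L)^{1-l}\big)$. As $\Phi(3)\ge1$,
$$\varphi(3L)\le K\eta\,\varphi(L)+K\eta^{1-l}L^{-l}.$$
Choose $\eta$ so that the coefficient of $\varphi(L)$ is $3^{-l}/2$. Then $(3L)^l\varphi(3L)\le\frac12L^l\varphi(L)+K$ for $L\ge L_0$. Since $\varphi\le1$, iteration gives $\varphi(L)\le KL^{-l}$ for all $L>0$. Therefore
$$\int_Iz_+dx\le\int_0^\infty\min\{|I|,KL^{-l}\}dL\le K|I|^\vartheta.\qedhere$$
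\end{proof}

The following local bound is proved in the Appendix.

\begin{lem}\label{moser}
Suppose that, for some $\delta\in(0,1)$,
\begin{equation}\label{boot}
\tfrac12S_0\le S\le2S_0\qquad\text{on }[1-\delta,1]\times[0,T'].
\end{equation}
Then $|u(y,t)|\le Kd(y)^{\vartheta-1}$ for $1-\delta<y<1$ and $t\le T'$, where $d(y)=\min\{1-y,\ y-1+\delta\}$. The constants in $K$ do not depend on $\delta$.
\end{lem}

\begin{lem}\label{layer}
There is $\delta>0$, depending on the same quantities as $C$, such that (\ref{boot}) holds for all small $\ve$. Moreover $R\le C$, and $|u(x_1,t)|\le C$ at $x_1=1-\delta/2$.
\end{lem}
\begin{proof}
Let $\ve\le\delta$. The preceding lemmas hold on every shorter time interval, with the same constants. By continuity in time, it is enough to assume (\ref{boot}) and deduce $|S/S_0-1|\le\frac14$ on the same set.

By (\ref{rx}) and $1+k>0$, we have $r_x/r\le C\omega^{-\alpha}$ on $[1-\delta,1]$. Hence $R\le C\ell(x)$ for each $x$ in this interval, and Lemma \ref{path} gives
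\begin{equation}\label{Rdelta}
R\le C_l\delta^{-1/l}\qquad\text{for every }l<\infty .
\end{equation}
On the same interval,
$$F+F_0\le C\omega^{\alpha\theta+1-\alpha},\qquad G\le C\omega^{\alpha\gamma},\qquad|J|+|J_0|+|H|\le K(1-x)^\vartheta,$$
the last by Lemma \ref{bad}. For $l>1/\vartheta$, Lemmas \ref{path} and \ref{moser} and H\"older's inequality give
$$E\le K\int_x^1\ell(y)\,d(y)^{\vartheta-1}dy\le C_lK(1-x)^{\vartheta-1/l}.$$
Insert these bounds in (\ref{Q}), divide by $S_0\ge c\,\omega^{\alpha\theta}$, and use (\ref{Rdelta}). For large $l$ we get
$$|S/S_0-1|\le C\big(\delta^{1-\alpha}+\delta^{\alpha(\gamma-\theta)}\big)+C_l\,\delta^{\vartheta-\alpha\theta-(N+1)/l},$$
with $N$ independent of $l$. Fix $l$ so that the last exponent is positive, and then fix $\delta$ small. This proves (\ref{boot}). The other two claims follow from (\ref{Rdelta}) and Lemma \ref{moser}.
\end{proof}

Away from the free boundary we use a maximum principle. Under the BD relation, an argument of this kind for $u/r$ and $w/r$ appears in \cite{HL}. Here we divide by each of the two solutions $r$ and $-r^{-m}$ of $(\phi_r+m\phi/r)_r=0$, in an order fixed by the sign of $\beta-m$.

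\begin{lem}\label{interior}
If $q=\infty$ and $\ve$ is small, then $|u|+|w|\le C$ on $[0,x_1]\times[0,T']$.
\end{lem}
\begin{proof}
We already know that $a\le r\le C$ and $0\le\Pi\le C$. Equations (\ref{strong}) and (\ref{W}) can be written as
\begin{align*}
u_t&=\nu\rho^{\theta-1}(u_r+mu/r)_r+(w-u)\big(\theta(u_r+ku/r)-\Pi\big)+f,\\
w_t&=(w-u)\big((m-\beta)u/r-\Pi\big)+f .
\end{align*}
Let $(\phi,j)$ be either $(r,1)$ or $(-r^{-m},-m)$, and put $z=u/\phi$, $Z=w/\phi$. Then
\begin{equation}\label{Zt}
Z_t=(Z-z)\Big((m-\beta)\frac ur-\Pi\Big)-j\frac urZ+\frac f\phi .
\end{equation}
At a point of $(0,x_1)$ where $z(\cdot,t)$ has a positive maximum, we have $u_r=ju/r$ and $(u_r+mu/r)_r/\phi=z_{rr}\le0$. Hence
$$z_t\le(Z-z)\Big(\theta(j+k)\frac ur-\Pi\Big)-j\frac urz+\frac f\phi .$$
Because $-1<k<m$, both $ju/r$ and $(j+k)u/r$ are at least $cz$ there. So there is $C_1$ such that
\begin{equation}\label{touch}
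z_t<0\quad\text{at any interior spatial maximum of $z$ at which }z\ge\max\{Z,C_1\}.
\end{equation}
By Lemma \ref{layer}, $z$ is bounded at $x=x_1$. It is also bounded at $x=0$ and at $t=0$. Writing $\bar z(t),\bar Z(t)$ for the maxima of $z_+,Z_+$ on $[0,x_1]\times[0,t]$, we conclude that $\bar z\le\max\{C,\bar Z\}$.

First take $\phi=r$ if $\beta\le m$, and $\phi=-r^{-m}$ if $\beta>m$. Multiply (\ref{W}) by the sign of $\phi$. The quadratic term becomes nonpositive, so $\bar Z(t)\le C+C\int_0^t\bar z\,ds$. By Gronwall's inequality, $z,Z\le C$. Thus $u,w\le C$ if $\beta\le m$, and $u,w\ge-C$ if $\beta>m$.

Now take the other choice of $\phi$. The bound just proved gives
$$z\ge-C,\qquad(m-\beta)u/r\le C,\qquad-ju/r\le C .$$
By (\ref{Zt}), $Z_t\le C_2Z$ wherever $Z\ge\max\{z,1\}$. If $C_3$ is large, $\max\{z,Z\}$ can never reach $C_3e^{(C_2+1)t}$. Indeed, a first contact by $z$ contradicts (\ref{touch}), and a first contact by $Z$ contradicts $Z_t\le C_2Z$. This bounds $u$ and $w$ from the other side.
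\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemmas \ref{upper} and \ref{layer}, only the lower bound on $[0,1-\delta]$ remains. We claim that
\begin{equation}\label{holder}
\rho^\theta(y,t)\le\rho^\theta(x,t)+C(y-x)^\theta\qquad(0\le x\le y\le x_1).
\end{equation}
If $q=\infty$, Lemma \ref{interior} gives $|(\rho^\theta)_x|\le C$, and (\ref{holder}) follows because $\theta\le1$.

If $q=2$, then $\theta\le\frac12$, so $\beta<n/2\le m$. The right side of (\ref{W}) is then bounded above. Hence $(\rho^\theta)_x\le C(1+|(\rho_0^\theta)_x|+|u|)$, and this majorant is bounded in $L^2(0,x_1)$. Again (\ref{holder}) follows.

By (\ref{holder}), $\rho(y,t)\le C(\rho(x,t)+y-x)$. For $x\le1-\delta$ we deduce
$$C\ge\frac{R^n}n\ge\int_x^{x_1}\frac{dy}{\rho(y,t)}\ge c\ln\Big(1+\frac\delta{2\rho(x,t)}\Big).$$
Thus $\rho(x,t)\ge c$.
\end{proof}

In the rest of this section, $\theta$ is any exponent allowed by (A1), and $0\le\ve\le1$. We show that two-sided bounds on the density control all the other norms. Put $\varpi=x(1-x)$. The next two lemmas are proved in the Appendix.

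\begin{lem}\label{embed}
Let $s_1\ge0$, $0\le s_2<1$ and $s_1+s_2<2$. Put $\cN(g)=\int(\varpi^{s_1}g_x^2+g^2)dx$. There is $\eta>0$ such that, for all $g\in H^1_{loc}(0,1)$ and $h>0$,
\begin{gather}
\int\varpi^{-s_2}|g|^{2+2\eta}dx\le C\cN(g)\Big(\int g^2dx\Big)^\eta,\label{emb1}\\
\int\varpi^{-s_2}g^2dx\le h\,\cN(g)+Ch^{-1/\eta}\int g^2dx.\label{emb2}
\end{gather}
\end{lem}

\begin{lem}\label{maxest}
Let $0<\alpha'<1$ and $\alpha'\theta\le1$. Suppose that a strong solution satisfies $M^{-1}\varpi^{\alpha'}\le\rho\le M$ on $\Omega=(0,1)\times[t_0,t_1]$, where $t_1-t_0\le1$. Then
$$\|u\|_{L^\infty(\Omega)}\le\|u(\cdot,t_0)\|_{L^\infty}+C(t_1-t_0)^c\big(1+\|u\|_{L^\infty(\Omega)}\big).$$
Here $c,C$ depend only on $M$, $\alpha'$, the parameters and the bound for $f$.
\end{lem}

Let $\cM g$ be the Hardy-Littlewood maximal function of $g$, extended by zero outside $(0,1)$. Inequality (\ref{pointwise}) below is a weighted form of the pointwise interpolation inequality of Maz'ya-Shaposhnikova \cite{MS}. It makes the estimate for $u_t$ linear.

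\begin{lem}\label{elliptic}
At a fixed time, let $M^{-1}\omega^\alpha\le\rho\le M\omega^\alpha$ and $g\in L^p$. Let $u\in X\cap L^\infty$ satisfy $\cL(\rho,u;\psi)=-\int g\psi\,dx$ for all $\psi\in X$. Then
\begin{equation}\label{grad}
\|u\|_{L^\infty}+\|u_r\|_{L^\infty}\le C(M)(1+\|g\|_{L^p}).
\end{equation}
If also $|u|\le M$, then
\begin{equation}\label{pointwise}
u_r^2\le C(M)\big(1+\rho^{1-\theta}\cM g\big).
\end{equation}
\end{lem}
\begin{proof}
As in (\ref{strong}), we have $\sigma(1)=0$ and
$$(r^{m-k}\sigma)_x=r^{-k}g+\nu k_*r^{-k-2}\rho^{\theta-1}u-(m-k)r^{-k-1}\rho^{\gamma-1}.$$
Put $U=r^ku$ and $\Gamma(x)=\int_x^1r^{-k}g\,dy$. Integration over $(x,1)$ gives
\begin{equation}\label{Gamma}
\big|\nu r^{2m-2k}\rho^{1+\theta}U_x+\Gamma\big|\le C\omega^{\alpha\theta}\big(1+\omega^{1-\alpha}\|u\|_{L^\infty}\big).
\end{equation}
Since $1-1/p\ge\alpha\theta$, we have $|\Gamma|\le C\omega^{\alpha\theta}\|g\|_{L^p}$. Therefore
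$$|U_x|\le C\omega^{-\alpha}\big(1+\|g\|_{L^p}+\|u\|_{L^\infty}\big).$$
The choice $\psi=u$ and (\ref{poinc}) give $\|u\|_X\le C(1+\|g\|_{L^p})$, which bounds $u$ on $[0,1-h]$ for each $h>0$. Integrating $U_x$ over the remaining interval, we get
$$\|u\|_{L^\infty}\le C_h(1+\|g\|_{L^p})+Ch^{1-\alpha}\|u\|_{L^\infty}.$$
A small $h$ yields (\ref{grad}).

Now let $|u|\le M$ and $0<h\le(1-x)/2$. On $[x,x+h]$, $\omega$ is comparable to $\omega(x)$. Divide (\ref{Gamma}) by the coefficient of $U_x$ and integrate over this interval. By the mean value theorem, $|\Gamma(y)|\le C\omega(x)^{\alpha(1+\theta)}/h$ at some $y\in[x,x+h]$. Hence
$$|\Gamma(x)|\le Ch\,\cM g(x)+C\omega(x)^{\alpha(1+\theta)}/h .$$
This also holds for $h>(1-x)/2$, because $|\Gamma(x)|\le C(1-x)\cM g(x)$. Minimizing in $h$ gives $\Gamma^2\le C\rho^{1+\theta}\cM g$. With (\ref{Gamma}), this proves (\ref{pointwise}).
\end{proof}

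\begin{prop}\label{regular}
If a strong solution satisfies $M^{-1}\omega^\alpha\le\rho\le M\omega^\alpha$ on $[0,T']$, then
\begin{equation}\label{reg}
\sup_{t\le T'}\big(\|u\|_{L^\infty}+\|u_r\|_{L^\infty}+\|u_t\|_{L^p}\big)+\int_0^{T'}\|u_t\|_X^2dt\le C .
\end{equation}
This constant depends only on $M$, $T$, $f$, $\|v_0\|_{L^p}$ and the parameters. Moreover, $\rho$ is bounded in $L^\infty(0,T';W^{1,q}(0,x_1))$ for each $x_1<1$, uniformly in $\ve$ and $T'$.
\end{prop}
\begin{proof}
By (\ref{grad}), $u_0$ is bounded in terms of $v_0$. Lemma \ref{maxest}, applied on successive short intervals, gives $|u|\le C$. The last assertion then follows from (\ref{W}).

Let $v=u_t$. From (\ref{AC}) and $|\rho_t|\le C\rho(1+|u_r|)$,
\begin{align*}
|\cA_t-\nu r^{2m}\rho^{1+\theta}v_x|&\le C\rho^\theta(1+|v|+u_r^2),\\
|\cC_t|&\le C\rho^\theta|v_x|+C\rho^{\theta-1}(1+|v|+u_r^2).
\end{align*}
So (\ref{weak}) can be differentiated in time, with $v_t\in L^2(0,T';X^*)$ and $v|_{t=0}=v_0$. Testing with $|v|^{p-2}v$ gives
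$$\frac d{dt}\int|v|^pdx+c\int\rho^{1+\theta}|v|^{p-2}v_x^2dx\le C\int\rho^{\theta-1}(1+v^2+u_r^4)|v|^{p-2}dx+C\int|v|^{p-1}dx .$$
Put $s_1=\alpha(1+\theta)$ and $s_2=\alpha|1-\theta|$. By (A1), these exponents satisfy the hypotheses of Lemma \ref{embed}. To justify the test when $p>2$, first use $\int_0^v\min\{|\xi|,L\}^{p-2}d\xi$. As $u_r\in L^\infty$, (\ref{emb2}) and Gronwall's inequality give bounds independent of $L$. Thus $|v|^{p/2}\in L^2(0,T';X)$, and we may let $L\to\infty$.

By (\ref{pointwise}) with $g=v-f$, the right side above is at most
$$C\int(1-x)^{-s_2}\big(1+|v|^p+(\cM v)^p\big)dx .$$
For $0\le s_2<1$ and $1<p<\infty$, the operator $\cM$ is bounded on $L^p(\mathbb R,|1-x|^{-s_2}dx)$ by Muckenhoupt's theorem \cite{Mu}. The last expression is therefore at most $C+C\int\varpi^{-s_2}|v|^pdx$. We absorb it by applying (\ref{emb2}) to $|v|^{p/2}$. Gronwall's inequality then bounds $\|v\|_{L^p}$. The same computation with exponent $2$, together with (\ref{poinc}), bounds $v$ in $L^2(0,T';X)$. Finally, (\ref{grad}) bounds $u_r$.
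\end{proof}

\section{The proof of Theorem \ref{thmE}}\label{sec3}
We approximate by problems with positive density and a stress-free boundary. This route is suggested in a remark in \cite[Section 3]{CZ}. We also use the uniqueness in Theorem \ref{thmC}, whose proof is independent of this section.

\emph{Step 1. Approximate data.} For $\ve>0$, let $\rho_0^\ve$ be a sufficiently fine mollification of $\rho_0(|x|/(1+\ve))$. It satisfies (A2) with $\omega=1+\ve-x$, uniformly in $\ve$. Choose $v_0^\ve\in C_c^\infty(0,1)$ tending to $v_0$ in $L^p$. Since $k_*>0$, the bilinear part of $\cL$ is coercive on $X$. The Lax-Milgram theorem gives a unique $u_0^\ve$ for which (A3) holds with $\rho_0^\ve$ and $v_0^\ve$.

This function solves a nondegenerate ordinary differential equation, so it lies in $C^3([0,1])$, and its stress vanishes at $x=1$. By (\ref{grad}), $u_0^\ve$ and $\omega^\alpha(u_0^\ve)_x$ are uniformly bounded. Any locally uniform limit of $u_0^\ve$ lies in $X\cap L^\infty$ and solves the problem with data $\rho_0,v_0$. The passage to the limit is the same as in Step 4 below. By coercivity, the limit is $u_0$. This argument also produces a function $u_0$ satisfying (A3) from any given $\rho_0$ and $v_0$.

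\emph{Step 2. Classical solutions.} Fix $\ve>0$. We use the linear Schauder theory \cite[Chapter IV, \S5]{LSU} in the following form. Consider a uniformly parabolic equation with coefficients and source in $C^{1/2,1/4}$, a homogeneous Dirichlet condition at $x=0$, and a Robin condition at $x=1$ with coefficients and datum in $C^{3/4}$. For compatible initial data in $C^{5/2}$, it has a unique solution in $C^{5/2,5/4}$, bounded in terms of these norms.

Given $\tilde u\in C^{5/2,5/4}$ with $\tilde u|_{t=0}=u_0^\ve$ and $\tilde u|_{x=0}=0$, put $r=r_0^\ve+\int_0^t\tilde u\,ds$ and $\rho=(r^mr_x)^{-1}$. Solve the linear problem (\ref{strong}) for $u$ with these coefficients. The compatibility conditions hold by Step 1 and $v_0^\ve(0)=0$. On a time interval of length $\tau\le1$, and for $\tilde u$ in a fixed ball, the coefficients depend on $\tilde u$ with Lipschitz constant $O(\tau^{1/4})$ in the above norms. So $\tilde u\mapsto u$ is a contraction for small $\tau$. Difference quotients in time show that the fixed point satisfies $u_t\in L^2(0,\tau;H^1)$. It is thus a classical solution.

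This solution continues as long as $\rho$ stays between two positive constants. Indeed, (\ref{reg}) then bounds $u$ in $C^{1/2,1/4}$ and $\rho_t$ in $L^\infty$. Equation (\ref{W}) bounds $\rho_x$, first in $L^\infty$ and then in $C^{1/2,1/4}$. The Schauder estimate now bounds $u$ in $C^{5/2,5/4}$.

\emph{Step 3. A common time interval.} While $t\le1$ and $\frac12\le\rho^\ve/\rho_0^\ve\le2$, Proposition \ref{regular} gives $|\partial_t\ln\rho^\ve|\le C$. These bounds therefore persist on some $[0,T]$, with $T>0$ depending only on $A$, $B$, $\|v_0\|_{L^p}$, $f$ and the parameters.

If $\theta\le1-1/q$, let instead $T$ be arbitrary. By Proposition \ref{key} and Step 2, for $\ve\le\ve_0(T)$ the solution exists on $[0,T]$ and satisfies $c\,\omega^\alpha\le\rho^\ve\le C\omega^\alpha$. In both cases, the conclusions of Proposition \ref{regular} hold on $[0,T]$ uniformly in $\ve$.

\emph{Step 4. The limit.} By these bounds and the Arzel\`a-Ascoli theorem, a subsequence of $(\rho^\ve,u^\ve)$ converges locally uniformly on $[0,1)\times[0,T]$. The derivatives $u_x^\ve$ converge weakly on compact subsets, and $u_t^\ve$ converges weakly in $L^2$. Since $1/\rho^\ve\le C(1-x)^{-\alpha}$, the functions $r^\ve$ converge uniformly.

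Let $\psi$ be Lipschitz, zero at $x=0$ and constant near $x=1$. The integrand of $\cL(\rho^\ve,u^\ve;\psi)$ is affine in $u_x^\ve$. It is bounded by the integrable function $C(1+(1-x)^{\alpha(\theta-1)})$. We can therefore pass to the limit in (\ref{weak}). By (\ref{poinc}), such $\psi$ are dense in $X$. The limit inherits all the bounds, so it is a strong solution on $[0,T]$. Together with uniqueness, this proves (ii) and the existence of the maximal solution in (i).

Suppose finally that $T_*<\infty$ and that $\rho/(1-x)^\alpha$ stays between two positive constants. By Proposition \ref{regular} with $\ve=0$, the pair $(\rho,u)(\cdot,t_0)$ satisfies (A2)--(A3) with uniform bounds for almost every $t_0<T_*$. Restarting from $t_0$ close to $T_*$ extends the solution beyond $T_*$, a contradiction.\qed

\section{Continuous dependence}\label{sec4}
We prove Theorem \ref{thmC} by a weighted energy estimate, as in \cite[Section 4]{CZ}. Suppose that the second solution is strong. Put $\phi=r_1-r_2$, so that $\phi_t=u_1-u_2$. Since $\partial_xr_i=r_i^{-m}\rho_i^{-1}$, the two quantities
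$$\Delta:=\omega^\alpha|\phi_x|+|\phi|\qquad\text{and}\qquad|\rho_1/\rho_2-1|+|\phi|$$
are comparable. Hence $\phi\in X$, and $D$ is comparable to $\|\phi_t\|_{L^2}^2+\|\phi\|_X^2$.

Each coefficient in (\ref{AC}) is a constant times a product of powers of $r$ and $\rho$. Its values for the two solutions thus differ by a relative error of at most $C\Delta$. Since $u_2$ and $\omega^\alpha\partial_xu_2$ are bounded,
$$|\cL(\rho_1,u_2;\psi)-\cL(\rho_2,u_2;\psi)|\le C\int\omega^{\alpha(\theta-1)}\Delta\,(\omega^\alpha|\psi_x|+|\psi|)dx\le C\|\phi\|_X\|\psi\|_X .$$
By coercivity, $\cL(\rho_1,u_1;\phi_t)-\cL(\rho_1,u_2;\phi_t)\ge c\|\phi_t\|_X^2$. Also $|f(r_1,t)-f(r_2,t)|\le C|\phi|$. Subtract the two equations (\ref{weak}), take $\psi=\phi_t$, and use (\ref{poinc}). The result is
$$\frac12\frac d{dt}\|\phi_t\|_{L^2}^2+c\|\phi_t\|_X^2\le C\|\phi\|_X\|\phi_t\|_X .$$
Adding $\frac12\frac d{dt}\|\phi\|_X^2\le\|\phi\|_X\|\phi_t\|_X$ and applying Young's inequality, we obtain
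$$\frac d{dt}\big(\|\phi_t\|_{L^2}^2+\|\phi\|_X^2\big)\le C\|\phi\|_X^2 .$$
The theorem follows from Gronwall's inequality.\qed

\section{Formation of vacuum}\label{sec5}
We prove Theorem \ref{thmB}. The gas next to the core is given a very small density and an outward velocity. The core can then exert only a very small pull on it, so it keeps moving. On the other hand, the density gradient persists, and this confines the same gas to a thin shell. The last observation is the finite capacity mechanism of \cite{HL}.

\emph{Step 1. The data.} If $\theta>1$, let $\kappa=1$. If $\frac12<\theta\le1$, choose $\kappa$ with $\max\{\frac12,\alpha\theta\}<\kappa<\theta$. Let $\bar\rho=(1-x)^\alpha$. By Step 1 of Section \ref{sec3}, there is $\bar u\in X\cap L^\infty$ with $\cL(\bar\rho,\bar u;\cdot)=0$. It is smooth on $[0,1)$. Put $M_0=1+\|\bar u\|_{L^\infty}$, and fix $\Lambda$ so large that
\begin{equation}\label{Lambda}
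\kappa\Lambda\ge\frac{4\theta}{\nu a^m}(2M_0+1),\qquad\int_0^{1/4}(\Lambda x^\kappa)^{-1/\theta}dx\le\frac14 .
\end{equation}
For $0<\delta<\frac18$, choose $\rho_0$ smooth and positive on $(0,1)$, with
$$\rho_0^\theta=\delta+\Lambda x^\kappa\ \text{ on }[0,\tfrac14],\qquad\rho_0=\bar\rho\ \text{ on }[\tfrac12,1],\qquad\int_0^{1/2}\frac{dx}{\rho_0}=\int_0^{1/2}\frac{dx}{\bar\rho}.$$
By (\ref{Lambda}), this can be done with $\rho_0$, $1/\rho_0$ and $(\rho_0)_x$ bounded on $[\frac14,\frac12]$ uniformly in $\delta$. Choose $u_0$ smooth on $[0,1)$, with $|u_0|\le M_0$ and
$$u_0=0\ \text{ near }0,\qquad u_0\ge0\ \text{ on }[0,\delta],\qquad u_0=1\ \text{ on }[\delta,\tfrac14],\qquad u_0=\bar u\ \text{ on }[\tfrac12,1].$$
On $[\frac12,1]$, the radius $r_0$ is the one associated with $\bar\rho$. So the stress vanishes at $x=1$, and $v_0=f$ on this interval. Near $x=0$, both $(\rho_0)_x$ and $v_0$ are $O(x^{\kappa-1})$. By the choice of $\kappa$, (A2) and (A3) hold.

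Below, $T\le\min\{1,T_0\}$ is small, and constants do not depend on $\delta$ or $T$.

\emph{Step 2. The profile persists.} We claim that, for $t\le T$ and $t<T_*$,
\begin{equation}\label{prof}
\tfrac14\Lambda x^\kappa\le\rho^\theta\le4\rho_0^\theta(\tfrac14)\ \text{ on }[0,\tfrac14],\qquad\tfrac14\rho_0^\theta\le\rho^\theta\le4\rho_0^\theta\ \text{ on }[\tfrac14,1].
\end{equation}
The function $\ln(\rho/\rho_0)$ is continuous in time with values in $L^\infty$. So it suffices to assume (\ref{prof}) and prove it with $2$ in place of the factor $4$.

Lemma \ref{maxest} applies with $\alpha'=\max\{\alpha,\kappa/\theta\}$. For small $T$ it gives $|u|\le M_0+1$, and hence $|r-r_0|\le CT$. Integrating (\ref{W}), we find
$$|(\rho^\theta)_x-(\rho_0^\theta)_x|\le CT\big(1+|(\rho_0^\theta)_x|\big)+\frac\theta{\nu a^m}(2M_0+1).$$
On $(0,\frac14)$ we have $(\rho_0^\theta)_x\ge\kappa\Lambda$. By (\ref{Lambda}), $(\rho^\theta)_x\ge\frac12(\rho_0^\theta)_x$ there when $T$ is small. Thus
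\begin{equation}\label{mono}
\rho^\theta(0,t)+\tfrac12\Lambda x^\kappa\le\rho^\theta(x,t)\le\rho^\theta(\tfrac14,t)\qquad(0\le x\le\tfrac14).
\end{equation}

On $[\frac12,1)$, identity (\ref{Q}) gives
$$|S/S_0-1|\le C\big((1-x)^{1-\alpha}+(1-x)^{1-\alpha\theta}+T\big).$$
For small $T$, this is less than $\frac14$ on some fixed interval $[x_1,1)$. On $[\frac14,x_1]$, the function $r-r_0$ is $O(T)$ and has a bounded second derivative in $x$. By interpolation, $|(r-r_0)_x|\le CT^{1/2}$ there. Hence $\frac12\le\rho^\theta/\rho_0^\theta\le2$ on $[\frac14,1)$ for small $T$. Together with (\ref{mono}), this proves the claim.

\emph{Step 3. The gas keeps moving.} Suppose that $T_*>T$. Take a smooth function $\chi(x)\le1$ with $\chi=1$ on $[0,\frac18]$ and $\chi=-M_0-1$ on $[\frac14,1]$. Put $z=(\chi-u)_+$ and $Y=\int z^ldx$, where $l>2$. Then $z(0,t)=1$, $z=0$ on $[\frac14,1]$, and $Y(0)\le\delta$. Multiply (\ref{strong}) by $-z^{l-1}$, integrate by parts, and use (\ref{AC}) and the bound on $u$. We get
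$$\frac1lY'+c\int\rho^{1+\theta}z^{l-2}z_x^2dx\le a^m\sigma(0,t)+C_l\int(1+\rho^{\theta-1})z^{l-2}dx .$$
By the last formula in (\ref{rx}),
$$\int_0^t\sigma(0,s)ds\le a^{-\beta}S_0(0)=\frac\nu\theta\,\delta .$$

Let $\eta$ be given by Lemma \ref{embed} for $s_1=\alpha'(1+\theta)$ and $s_2=\alpha'(1-\theta)_+$. Put $N_0=2+2/\eta$ and $\tau=T^{1/N_0}$. We use $z^{l-2}\le\tau^{-2}z^l+\tau^{l-2}$, and then apply (\ref{emb2}) to $z^{l/2}$ with $h$ a small multiple of $\tau^2$. This yields
$$Y(t)\le C_l\big(\delta+\tau^{l-2}\big)+\frac{C_l}T\int_0^tY\,ds .$$
By Gronwall's inequality,
\begin{equation}\label{Yup}
Y(t)\le C_l\big(\delta+T^{(l-2)/N_0}\big)\qquad(0\le t\le T).
\end{equation}

\emph{Step 4. The contradiction.} By (\ref{prof}), $r(x,T)-a\le Cx^{1-\kappa/\theta}$ on $[0,\frac14]$. This is at most $T/2$ for $x\le x_T:=cT^{\theta/(\theta-\kappa)}$, where we may assume $x_T\le\frac18$. For such $x$,
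$$\int_0^Tz\,dt\ge T-\big(r(x,T)-r_0(x)\big)\ge T/2 .$$
Jensen's inequality and (\ref{Yup}) give
$$2^{-l}c\,T^{\theta/(\theta-\kappa)}\le\frac1T\int_0^TY\,dt\le C_l\big(\delta+T^{(l-2)/N_0}\big).$$
Fix $l$ with $(l-2)/N_0>\theta/(\theta-\kappa)$. The inequality fails if we take first $T$, and then $\delta$, small enough. For these data, $T_*\le T\le T_0$.

The bounds (\ref{prof}) and (\ref{mono}) hold on $[0,T_*)$. If $\rho(0,t)$ had a positive lower bound, $\rho/(1-x)^\alpha$ would stay between two positive constants. This contradicts Theorem \ref{thmE}(i). Hence $\liminf_{t\uparrow T_*}\rho(0,t)=0$.\qed

\section{Appendix}\label{sec6}
\subsection{Proof of Lemma \ref{moser}}
We use the Moser-Alikakos iteration \cite{Al}, keeping track of the dependence on $R$. Write $d=d(y)$ and $\hat\rho=\omega(y)^\alpha$, so that $d\le\hat\rho$. By (\ref{boot}), $K^{-1}\le\rho/\hat\rho\le K$ for $|x-y|\le d/2$. Rescale by
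$$x=y+\frac d2\,\xi,\qquad t=\frac{d^2}{4\hat\rho^{1+\theta}}\,\tau,\qquad\tilde u=d^{1-\vartheta}u .$$
By (\ref{AC}) and (\ref{strong}), for $|\xi|<1$ we have $\tilde u_\tau=(a_0\tilde u_\xi+a_1)_\xi+a_2$, with
$$K^{-1}\le a_0\le K,\qquad|a_1|\le K(1+|\tilde u|),\qquad|a_2|\le K(1+|\tilde u|+|\tilde u_\xi|).$$
Indeed, each lower order term carries a factor $d/\hat\rho\le1$ or its square.

Let $V=(1+\tilde u^2)^{1/2}$, $\zeta=1-\xi^2$ and $Y_l=\int_{-1}^1\zeta^{4l-4}V^ld\xi$. Then $Y_l(0)\le C^l$, and $Y_1\le K$ by Lemma \ref{bad}. For $l\ge2$, put $g=\zeta^{2l-2}V^{l/2}$, and multiply the equation by $\zeta^{4l-4}\,d(V^l)/d\tilde u$. The second derivative of $V^l$ in $\tilde u$ lies between $lV^{l-2}$ and $l^2V^{l-2}$. Young's inequality therefore gives
$$Y_l'+M_l^{-1}\int_{-1}^1g_\xi^2d\xi\le M_l\int_{-1}^1\zeta^{-2}g^2d\xi,$$
where $M_l\ge1$ is $K$ times a fixed power of $l$. Since $g(\pm1)=0$,
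$$Y_l\le\int_{-1}^1\zeta^{-2}g^2d\xi\le\|g\|_{L^\infty}Y_{l/2}\le2\|g_\xi\|_{L^2}Y_{l/2}.$$
Hence $Y_l'+Y_l\le CM_l^3Y_{l/2}^2$, and so
$$\sup_\tau Y_l^{1/l}\le\max\Big\{C,\ (CM_l^3)^{1/l}\sup_\tau Y_{l/2}^{2/l}\Big\}.$$
Iterate over $l=2,4,8,\dots$. The product of the factors $(CM_l^3)^{1/l}$ is again bounded by a quantity $K$. Thus $\zeta^4V\le K$, and the value at $\xi=0$ gives the lemma.\qed

\subsection{Proof of Lemma \ref{embed}}
Choose $s$ with $(s_1-1)_+<s<1-s_2$. Integrating $g_x$ from $\frac12$ to $x$ and using the Cauchy-Schwarz inequality, we get $g^2\le C\varpi^{-s}\cN(g)$. Take $\eta>0$ with $s+s_2<1-\eta$. By H\"older's inequality,
$$\int\varpi^{-s_2}|g|^{2+2\eta}dx\le C\cN(g)\Big(\int\varpi^{-\frac{s+s_2}{1-\eta}}dx\Big)^{1-\eta}\Big(\int g^2dx\Big)^\eta .$$
This is (\ref{emb1}). Since $\varpi^{-s_2}$ is integrable, it follows that
$$\int\varpi^{-s_2}g^2dx\le C\cN(g)^{\frac1{1+\eta}}\Big(\int g^2dx\Big)^{\frac\eta{1+\eta}}.$$
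Young's inequality gives (\ref{emb2}).\qed

\subsection{Proof of Lemma \ref{maxest}}
Since $\alpha'<1$, we have $r\le C$. The exponents $s_1=\alpha'(1+\theta)$ and $s_2=\alpha'(1-\theta)_+$ satisfy the hypotheses of Lemma \ref{embed}. Moreover $\rho^{1+\theta}\ge c\varpi^{s_1}$ and $1+\rho^{\theta-1}\le C\varpi^{-s_2}$.

Let $U=1+\|u\|_{L^\infty(\Omega)}$ and $L_0=\|u(\cdot,t_0)\|_{L^\infty}$. For $L\ge L_0$ and either sign, put
$$g=(\pm u-L)_+,\qquad\varphi(L)=\iint_{\Omega\cap\{g>0\}}\varpi^{-s_2}dxdt .$$
Take $\psi=\pm g$ in (\ref{weak}). By (\ref{AC}) and Young's inequality,
$$\sup_{t_0\le t\le t_1}\int g^2dx+\int_{t_0}^{t_1}\cN(g)dt\le CU^2\varphi(L).$$
By (\ref{emb1}), for $L'>L\ge L_0$,
$$(L'-L)^{2+2\eta}\varphi(L')\le CU^{2+2\eta}\varphi(L)^{1+\eta}.$$
Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS} states that a nonnegative nonincreasing function with this property vanishes at $L_0+C'U\varphi(L_0)^{\eta/(2+2\eta)}$, where $C'$ depends only on $C$ and $\eta$. Since $\varphi(L_0)\le C(t_1-t_0)$, the lemma follows.\qed

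\begin{thebibliography}{99}
\bibitem{Al} N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, Comm. Partial Differential Equations 4 (1979).
\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, Comm. Math. Phys. 238 (2003).
\bibitem{BH} C. Burtea and B. Haspot, New effective pressure and existence of global strong solution for compressible Navier-Stokes equations with general viscosity coefficient in one dimension, Nonlinearity 33 (2020).
\bibitem{CZZ} G.-Q. Chen, J. Zhang and S. Zhu, Global well-posedness of the vacuum free boundary problem for the degenerate compressible Navier-Stokes equations with large data of spherical symmetry, arXiv:2601.06620.
\bibitem{CZZ2} G.-Q. Chen, J. Zhang and S. Zhu, Global regular solutions of the compressible Navier-Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry, arXiv:2605.17121.
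\bibitem{CFZ} P. Chen, D. Fang and T. Zhang, Free boundary problem for compressible flows with density-dependent viscosity coefficients, Commun. Pure Appl. Anal. 10 (2011).
\bibitem{CZ} P. Chen and T. Zhang, A vacuum problem for multidimensional compressible Navier-Stokes equations with degenerate viscosity coefficients, arXiv:math/0701150.
\bibitem{H} B. Haspot, Existence of global strong solution for the compressible Navier-Stokes equations with degenerate viscosity coefficients in 1D, arXiv:1411.5503.
\bibitem{HXY} S. Hu, Z. Xin and Y. Yuan, Expanding solutions to the compressible Navier-Stokes equations with degenerate viscosities in spherical symmetry: global existence and inviscid limit, arXiv:2608.25394.
\bibitem{HL} X. Huang and B. Li, Sharp sign criterion for global existence and blow-up of strong solutions with arbitrarily large initial data in the 3D spherically symmetric compressible Navier-Stokes equations, arXiv:2609.11304.
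\bibitem{KS} D. Kinderlehrer and G. Stampacchia, An Introduction to Variational Inequalities and Their Applications, Academic Press, 1980.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{Lei} Q. Lei, Global well-posedness of classical solutions to the multi-dimensional degenerate compressible Navier-Stokes equations with large spherically symmetric initial data, arXiv:2604.18306.
\bibitem{LXY} T.-P. Liu, Z. Xin and T. Yang, Vacuum states for compressible flow, Discrete Contin. Dynam. Systems 4 (1998).
\bibitem{MS} V. Maz'ya and T. Shaposhnikova, On pointwise interpolation inequalities for derivatives, Math. Bohem. 124 (1999).
\bibitem{MV} A. Mellet and A. Vasseur, Existence and uniqueness of global strong solutions for one-dimensional compressible Navier-Stokes equations, SIAM J. Math. Anal. 39 (2008).
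\bibitem{Mu} B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, Trans. Amer. Math. Soc. 165 (1972).
\bibitem{WZZ} D. Wang, J. Zhang and S. Zhu, Global dynamics of viscous gaseous stars in a physical vacuum, arXiv:2607.09189.
\bibitem{WZF} M. Wei, T. Zhang and D. Fang, Global behavior of spherically symmetric Navier-Stokes equations with degenerate viscosity coefficients, arXiv:math/0702308.
\bibitem{XZZ} Z. Xin, J. Zhang and S. Zhu, Global-in-time well-posedness of classical solutions to the vacuum free boundary problem for the 1-D viscous Saint-Venant system with large data, arXiv:2504.10175.
\bibitem{YZ} T. Yang and C. Zhu, Compressible Navier-Stokes equations with degenerate viscosity coefficient and vacuum, Comm. Math. Phys. 230 (2002).
\bibitem{XZ} X. Zhang, Global spherically symmetric strong solutions to the isothermal compressible Navier-Stokes equations with degenerate viscosities and far-field vacuum, arXiv:2604.20670.
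\end{thebibliography}
\end{document}
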